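# Measurable solutions of analytic functional equations: Structure and regularity

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

0\. Introduction

Part 1. Geometric theory: 1. Foliations; statement of results. 2. Iterated averages. 3. Cuts.

Part 2. Linear theory: 4. Inversion formulas. 5. Existence of inversion formulas.

Part 3. Nonlinear theory: 6. Formal families. 7. The manifold of solutions. 8. Smoothing.

Part 4. Applications: 9. Analytic solutions. 10. Explicit equations. 11. Complements and remarks.

## 0. Introduction

This paper describes the measurable solutions of an arbitrary analytic functional equation

$$\Phi\big(\omega,f_1(g_1(\omega)),\dots,f_n(g_n(\omega))\big)=0. \tag{0.1}$$

Here $\Phi$ and the $g_i$ are given real-analytic maps, and the $f_i$ are unknown vector-valued functions. The classical way to solve such an equation, going back to Abel, is to differentiate it. In the second part of his fifth problem, Hilbert asked how far the conclusions so obtained remain true when differentiability is not assumed; see [1].

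We answer this question for (0.1), locally and up to null sets. Nothing is assumed about the ranks or the relative position of the $g_i$. The equation need not be solvable for any of the unknowns, and it need hold only on a set of positive measure.

One cannot expect the solutions to be smooth. Thus $f_1(x,y)+f_2(y,z)=f_3(x,z)$ is solved by $f_1=t(y)-s(x)$, $f_2=u(z)-t(y)$, $f_3=u(z)-s(x)$, with $s,t,u$ arbitrary. Our main result is that this is the only source of irregularity. Informally, we prove the following.

(i) Every measurable solution is obtained, piecewise, from a $C^k$ family of solutions with finitely many parameters, by replacing the parameters with measurable functions of first integrals common to some of the $g_i$ (Theorem 1.1). Here $k$ is as large as we please.

(ii) If there is a measurable solution on a set of positive measure, then there is an analytic solution on an open set. The graphs of the analytic solutions come arbitrarily close to almost every point of the graph of the measurable one (Theorem 1.2).

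Measurability is essential. For transcendental $a$, the system

$$f_1(x)+f_2(y)=f_3(x+y),\qquad f_1(x)+af_2(y)+y=f_4(x+ay)$$

has no differentiable solution. Yet it is solved by taking every $f_i$ to be a derivation of the field $\mathbb R$ that sends $a$ to $1$.

*Background.* Linear and related equations were treated by means of distributions; see Świątak [16]. Pirio [14] shows that measurable abelian relations of planar webs are analytic at generic points. Austin [2] describes the measurable solutions of $\sum f_i=0$ when each $f_i$ is invariant under a subgroup of a compact abelian group. His result for real-valued functions is the closest precedent for (i) known to us.

The general nonlinear theory is due to Járai [8], [9]. It concerns equations that are solved for one unknown, under rank conditions that rule out arbitrary functions. His main problem asks whether the measurable solutions are then analytic. In [9] two steps remain open in general: from continuous to Lipschitz, and from $C^\infty$ to analytic. The first is a quick consequence of (i), and we supply the second as well (Theorem 1.4).

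*Methods used.* There are three steps.

First we invert the linearized equation, whose coefficients are merely measurable. This is done by induction on the lattice of foliations generated by the $g_i$. Compactness comes from the absolute continuity of iterated averages, for which we follow Christ [4] and Christ, Nagel, Stein and Wainger [5]. The main difficulty is that discarding a small bad set can create new solutions, and hence new bad sets.

Second, we adjoin jets as new unknowns until the given solution becomes a smooth point of the space of all solutions. The model is the deflation of singular roots of polynomial systems [13], [7], and the formal criterion for smoothness is Kuranishi's [11].

Third, a Newton iteration with smoothed kernels produces a nearby $C^k$ family. Fefferman's finiteness theorem [6] lets us carry this out on a set with no interior.

*Organization of the paper.* Part 1 contains the statements and the geometric lemmas. Part 2 treats linear equations, and Part 3 proves Theorem 1.1. The other theorems are deduced in Part 4.

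# Part 1. Geometric theory

## 1. Foliations; statement of results

Let $D\subset\mathbb R^N$ be open and let $g_i:D\to\mathbb R^{r_i}$ be analytic submersions with $r_i<N$. Arbitrary analytic maps are reduced to this case, off a null set, by the rank theorem and the addition of a dummy variable. The function $f_i$ takes values in a Euclidean space $Z_i$. The map $\Phi$ is vector-valued and analytic on an open subset of $D\times\prod Z_i$.

For each set of indices, take the vector fields tangent to the fibers of the corresponding $g_i$, together with their iterated brackets. Off a closed null set these span distributions of locally constant rank, which define foliations. We work near a point outside that set, and call these foliations *types*. We include the type $0$, whose leaves are points, and the type $\top$, which has a single leaf.

Ordered by inclusion, the types form a finite lattice. We write $i\le S$ if the fibers of $g_i$ lie in the leaves of $S$. Each type has an analytic submersion $g_S$ whose fibers are its leaves, and $i\le S$ means that $g_S$ is a function of $g_i$. A function of $g_S$ is called *$S$-invariant*.

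THEOREM 1.1. *Let $f_1,\dots,f_n$ be measurable and satisfy (0.1) on a measurable set $E$. Fix $k\ge1$. Then $E$ is, up to a null set, a countable union of measurable sets $U$ with the following property. There are finitely many variables $\zeta_a\in(-1,1)$, each with a type $S_a$, measurable functions $t_a$ with $|t_a|\le\frac12$, and $C^k$ functions $H_i(x_i,\zeta)$, analytic in $\zeta$, such that:*

(a) *$H_i$ depends on $\zeta_a$ only if $i\le S_a$;*

(b) *$\Phi\big(\omega,H_1(g_1(\omega),\zeta),\dots,H_n(g_n(\omega),\zeta)\big)=0$ for all $\omega\in U$ and all $\zeta$;*

(c) *$f_i(g_i(\omega))=H_i\big(g_i(\omega),(t_a(g_{S_a}(\omega)))_a\big)$ for all $\omega\in U$ and all $i$.*

Conversely, by (a) and (b), the formula in (c) defines a solution on $U$ for every choice of the $t_a$.

THEOREM 1.2. *Under the same hypotheses, for almost every $\omega\in E$, each neighborhood of $(\omega,f_1(g_1(\omega)),\dots,f_n(g_n(\omega)))$ contains the graph of an analytic solution of (0.1) on some nonempty open set.*

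THEOREM 1.3. *Suppose that the equation has the form $f_1(g_1)=h(\omega,f_2(g_2),\dots,f_n(g_n))$. Suppose also that for each $i\ge2$ the fibers of $g_1$ and $g_i$ generate the type $\top$. Then on each set $g_1(U)$ of Theorem 1.1, $f_1$ coincides with a $C^k$ function.*

The hypothesis here is the bracket condition of [5, §9.5], at generic points. The functions $f_2,\dots,f_n$ may be arbitrarily rough.

THEOREM 1.4. *Let $X\subset\mathbb R^r$ and $D\subset X\times\mathbb R^s$ be open, and let $h$ and $g_i:D\to X$ be analytic. Suppose that for each $x\in X$ there is $y$ with $(x,y)\in D$ at which all the matrices $\partial g_i/\partial y$ have rank $r$. If a vector-valued function $f$ on $X$ is measurable or has the Baire property, and*

$$f(x)=h\big(x,y,f(g_1(x,y)),\dots,f(g_n(x,y))\big)\quad\text{on }D,$$

*then $f$ is analytic.*

By exhaustion, it suffices for Theorem 1.1 to find one set $U$ of positive measure in any given set of positive measure. We may therefore work in small concentric balls $\Omega\Subset\Omega^*$. We take them so that on $\Omega^*$ each $g_S$ has connected fibers and is part of an analytic coordinate system $(g_S,s_S)$.

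From now on a leaf means its part in $\Omega$. Let $\lambda_S$ be the measure on the leaves for which $d\omega=d\lambda_S\,dg_S$. Let $J_S\varphi(\omega)$ be the integral of $\varphi$ over the $S$-leaf through $\omega$, and let $J_0$ be the identity. We take $\Omega$ so small that $J_S1\le1$. For $T\le S$, the operator $J_T$ is self-adjoint on $L^2$ of each $S$-leaf.

Sets and functions are Borel, and statements about leaves refer to almost every leaf. We shall often choose sets or functions on each leaf separately. In the coordinates $s_S$ these are points of Polish spaces, and the conditions imposed on them define Suslin sets. The Jankov–von Neumann theorem [10] then makes the choices measurable, and we use this without further comment.

## 2. Iterated averages

Call a word $S_1\cdots S_q$ with join $W$ *full* if it is a concatenation of $N$ blocks, each having join $W$. The next lemma is a qualitative form of [5, Proposition 7.2 and Theorem 8.8]. We include the short proof.

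LEMMA 2.1. *Given a full word and $\varepsilon>0$, there is $C$ with the following property. For every $\omega\in\Omega$, the measure $\varphi\mapsto J_{S_1}\cdots J_{S_q}\varphi(\omega)$ is at most $C\lambda_W$ plus a measure of mass $\varepsilon$.*

*Proof.* Consider chains $\omega=\omega_0,\omega_1,\dots$ in $\Omega^*$, in which $\omega_{j-1}$ and $\omega_j$ lie on one $S_j$-leaf. For fixed $\omega$, the chains belonging to the first $p$ blocks form a connected analytic manifold. Let $\rho_p$ be the generic rank of its endpoint map.

Clearly $\rho_{p+1}\ge\rho_p$. If equality holds, then a piece of the image, of dimension $\rho_p$, is tangent to every type in the next block. It is then tangent to their brackets, so $\rho_p=\dim W$. Hence $\rho_N=\dim W$.

Thus for each $\omega\in\overline\Omega$, the sum $\Delta$ of the squares of the maximal minors of the endpoint map is nonzero on almost every chain. By compactness, the measure of the chains in $\overline\Omega$ with $\Delta\le\delta$ tends to $0$ with $\delta$, uniformly in $\omega$. The remaining chains push forward to a measure with bounded density. □

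LEMMA 2.2. *Given types $T,T'$ with join $W$, and $\varepsilon>0$, there is $\delta>0$ such that*

$$\langle 1_B,J_TJ_{T'}1_B\rangle\le\varepsilon\lambda_W(B)$$

*for every subset $B$ of a $W$-leaf with $\lambda_W(B)\le\delta$.*

*Proof.* Put $Z=J_TJ_{T'}$. The spectral theorem and Hölder's inequality give

$$\|Z1_B\|_2^2\le\langle(Z^*Z)^N1_B,1_B\rangle^{1/N}\lambda_W(B)^{1-1/N}.$$

The word $(Z^*Z)^N$ is full. By Lemma 2.1, $(Z^*Z)^N1_B$ is uniformly small when $\lambda_W(B)$ is small. □

## 3. Cuts

A set $G$ is *thick* if there is $c>0$ such that $J_T1_G\ge c$ on $G$ for every $T$. Every set of positive measure has a thick subset of positive measure. To obtain one, delete repeatedly the leaves on which less than $c$ remains; the total loss is $O(c)$. From now on $G$ is thick.

*Definition* 3.1. A set $O$ is *$(S,\theta)$-good* if $J_T1_{\Omega\setminus O}\le\theta$ on $O$ for all $T\le S$. We then call $G\cap O$ an *$(S,\theta)$-cut* of $G$.

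Unions and decreasing intersections of $(S,\theta)$-good sets are $(S,\theta)$-good. The intersection of two is $(S,2\theta)$-good. An $S$-cut may omit entire $S$-leaves, and we often consider cuts inside a single $S$-leaf.

We say that a statement holds for *small $S$-cuts* if it holds for all $(S,\theta)$-cuts, for some $\theta>0$ independent of the leaf. To *pass to a cut* is to replace $G$ by a $(\top,\theta)$-cut of positive measure. We always take this $\theta$ so small that $G$ stays thick and all earlier statements about small cuts persist.

LEMMA 3.2. *Given $S$ and $\theta$, there are $\beta,C>0$ with the following property. Every subset $B$ of an $S$-leaf with $\lambda_S(B)\le\beta$ lies in a set $B^*$ whose complement in the leaf is $(S,\theta)$-good, and $\lambda_S(B^*)\le C\lambda_S(B)$. The map $B\mapsto B^*$ is monotone.*

*Proof.* We choose numbers $\theta_T\le\theta$ and $\beta_T$ by induction on the lattice. Put $B^0=B$. Let $B^{j+1}$ be the union of $B$ and all leaves, of types $0\ne T<S$, that are *heavy* for $B^j$. This means that they meet $B^j$ in measure greater than $\theta_T$. Put $B^*=\bigcup B^j$. The inductive assertion is that $\lambda_S(B)\le\beta_S$ implies $\lambda_S(B^*)\le C\lambda_S(B)\le\theta_S$.

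Write $|\cdot|$ for $\lambda_S$, and suppose that $|B^j|\le\theta_S$. Let $B_T$ be the union of the $T$-leaves that are maximal, under inclusion, among the leaves heavy for $B^j$. We claim that each such leaf $Y$ meets

$$B'=B\cup\bigcup_{T'\text{ incomparable with }T}B_{T'}$$

in measure greater than $\beta_T$. Otherwise the set $(B'\cap Y)^*$, formed inside $Y$, has measure at most $\theta_T$. By induction on $l\le j$ it contains $B^l\cap Y$. Indeed, a point added through a leaf of type less than $T$ belongs to it, and a point added through a leaf of type not $\le T$ belongs to $B'$. So $Y$ is not heavy, a contradiction.

Since $1_{B_{T'}}\le\theta_{T'}^{-1}J_{T'}1_{B_{T'}}$, the claim gives

$$\beta_T|B_T|\le|B|+\sum_{T'}\theta_{T'}^{-1}\langle1_{B_T},J_TJ_{T'}1_{B_{T'}}\rangle .$$

Let $W=T\vee T'$. A $W$-leaf that meets $B_T\cup B_{T'}$ meets $B^j$ in measure at most $\theta_W$. By Chebyshev's inequality, it meets $B_T\cup B_{T'}$ in measure at most $(\theta_T^{-1}+\theta_{T'}^{-1})\theta_W$.

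Now $\theta_W$ is chosen after the constants for $T$ and $T'$. By Lemma 2.2 we can therefore make each term of the sum, divided by $\beta_T$, an arbitrarily small multiple of $|B_T|+|B_{T'}|$. Summing over $T$ gives $|B^{j+1}|\le C|B|$. This is at most $\theta_S$ if $\beta_S$ is small, and the induction continues. □

In particular, any finite measurable function becomes bounded after passing to a cut. The cuts on which it is bounded can be taken to increase to $G$.

LEMMA 3.3. *Let $\nu(Y,U)$ be a bounded function with nonnegative integer values, defined for $S$-leaves $Y$ and small $S$-cuts $U$ meeting $Y$. Suppose that it does not decrease when $U$ shrinks. Then, after passing to a cut, $\nu(Y,U)=\nu(Y,G)$ for all small $S$-cuts $U$ meeting $Y$.*

*Proof.* Fix a small $\theta$ and a much smaller $\theta'$. We construct increasing sets $B_\gamma$, indexed by countable ordinals, starting from the empty set. Put $G_\gamma=G\setminus B_\gamma^*$, where Lemma 3.2 is applied with $(\top,\theta)$.

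Suppose that on a set of leaves $Y$ of positive measure there are $(S,\theta')$-good sets $O_Y$ with $\nu(Y,G_\gamma\cap O_Y)>\nu(Y,G_\gamma)$. Then add the sets $Y\setminus O_Y$ to $B_\gamma$. At limit ordinals take unions.

Each leaf is used at most $\max\nu$ times. Hence $|B_\gamma|\le C\theta'$, and the process stops at a countable stage. □

# Part 2. Linear theory

## 4. Inversion formulas

Let $\mathcal X(U)$ be the space of measurable $v=(v_1,\dots,v_n)$ on $U$ in which $v_i$ is a $Z_i$-valued function of $g_i$. Let $\mathcal X_S(U)$ be the subspace in which $v_i=0$ unless $i\le S$. Thus $\mathcal X_0=0$ and $\mathcal X_{S\wedge T}=\mathcal X_S\cap\mathcal X_T$.

A superscript $\infty$ denotes the bounded elements, with supremum norm $\|v\|_U$. The *zero extension* of $v$ continues $v_i$ along the fibers of $g_i$ that meet $U$, and is zero on the other fibers.

In this part we study

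$$Lv=\sum a_iv_i,$$

where the $a_i$ are bounded measurable matrices on $G$. A *solution* is an element of $\ker L$. A *generator of type $T$* is a solution $e\in\mathcal X_T^\infty(G)$. Given finitely many generators, we write $Kt=\sum t_ee$, where $t_e$ is invariant for the type of $e$. Every $Kt$ is a solution.

A *kernel operator of type $T$* has the form $\varphi\mapsto\int\kappa(\omega,\omega')\varphi(\omega')\,d\lambda_T(\omega')$, with $\kappa$ bounded and the integral taken over the leaf through $\omega$. For $T=0$ it is a multiplication. Put $\|\kappa\|=\operatorname{ess\,sup}_\omega\int|\kappa|\,d\lambda_T$.

Fix $\Lambda\ge1$, to be specified in §8. Let $\mathcal A_S$ consist of the series of products of kernel operators of types $\le S$ for which $\sum\Lambda^q\|\kappa_1\|\cdots\|\kappa_q\|$ is finite. The infimum of these sums is the *mass*. It is submultiplicative and dominates the norm on $L^\infty$.

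For $M\in\mathcal A_S$ and $(S,\theta)$-good sets $O$,

$$\text{the mass of }1_OM1_{\Omega\setminus O}\text{ tends to }0\text{ with }\theta,\text{ uniformly in }O. \tag{4.1}$$

To see this, truncate the series, and split each product according to the first step that leaves $O$.

Because $G$ is thick, averaging over the part of a leaf that lies in $G$, or in a small cut, is a kernel operator. So is zero extension.

*Definition* 4.1. An *inversion formula of type $S$* on $G$ is an identity

$$v=KAv+MLv,\qquad v\in\mathcal X_S^\infty(G).$$

Here the generators have types $\le S$, and $A,M\in\mathcal A_S$. The components of $A\varphi$ have the invariance required of $t$, and $M$ takes values in $\mathcal X_S^\infty(G)$.

LEMMA 4.2. *If there is an inversion formula of type $S$ on $G$, then there is one on every small $S$-cut, with the same generators and uniformly bounded masses.*

*Proof.* Apply the formula to the zero extension of $v\in\mathcal X_S^\infty(U)$, and restrict to $U$. This gives $I=KA'+M'L+R$. The operator $R$ collects the contribution of $G\setminus U$ to $MLv$, and has mass less than $\frac12$ by (4.1).

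Since $LK=0$, the operator $R$ preserves $\ker L$. Put $M''=(I-R)^{-1}M'$. Then $I-M''L=(I-R)^{-1}KA'$ maps into $\ker L$. On $\ker L$ we have $I=KA'(I-R)^{-1}$. Therefore

$$I=KA'(I-R)^{-1}(I-M''L)+M''L.\qquad\square$$

LEMMA 4.3. *Suppose that $I=KA+ML+Q$ on $\mathcal X^\infty_S(G)$, with $K,A,M$ as in Definition 4.1 and $Q$ a limit in mass of kernel operators of type $S$. Let $U'\subset U$ be small $S$-cuts, which meet the same $S$-leaves if $Q\ne0$. Then for each $v\in\mathcal X_S^\infty(U)$ there is a bounded $t$, vanishing on $U'$, with*

$$\|v-Kt\|_U\le C(\|v\|_{U'}+\|Lv\|_U).$$

*Proof.* Subtracting the zero extension of $v|_{U'}$, we may assume that $v=0$ on $U'$. Apply the identity to the zero extension of $v$.

By (4.1), $Av$ is $o(1)\|v\|_U$ on $U'$, and $MLv$ is at most $C\|Lv\|_U+o(1)\|v\|_U$ on $U$. Also $Qv=o(1)\|v\|_U$, because $v$ is supported on a small part of each $S$-leaf. Here $o(1)$ tends to $0$ with $\theta$.

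Let $t$ be $Av$, with each component set equal to zero on the leaves that meet $U'$. Then $v-Kt$ vanishes on $U'$ and has the same image under $L$ as $v$. Its norm is at most $C\|Lv\|_U+\frac12\|v\|_U$. Now iterate. □

COROLLARY 4.4. *Suppose that there is an inversion formula of type $S$, and let $U$ be a small $S$-cut.*

(a) *Every solution in $\mathcal X_S(U)$ equals $Kt$ for some measurable $t$.*

(b) *A bounded function in $L\mathcal X_S(U)$ belongs to $L\mathcal X_S^\infty(U)$.*

*Proof.* Choose small cuts $U_j$ increasing to $U$ on which the given element of $\mathcal X_S(U)$ is bounded.

For (a), Lemma 4.2 gives $v=Kt$ on $U_1$. Lemma 4.3 continues $t$ from each $U_j$ to $U_{j+1}$ without changing it on $U_j$.

For (b), Lemma 4.2 gives uniformly bounded preimages on the $U_j$. Take a weak-$*$ limit of their zero extensions. □

## 5. Existence of inversion formulas

PROPOSITION 5.1. *After passing to a cut, there are inversion formulas of all types.*

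*Proof.* We treat the types in a linear order that refines the lattice order. By Lemma 4.2, formulas already obtained survive later cuts. For type $0$ there is nothing to prove. Suppose that we have formulas of all types $T<S$, and let $K$ comprise all their generators.

*Step 1. A parametrix.* For $v\in\mathcal X_S^\infty(G)$, let $v^T$ be obtained by discarding the components with $i\not\le T$. Put

$$R_Tv=v-K_TA_Tv^T-M_TLv=(I-M_TL)(v-v^T).$$

Each component $v_j$ equals its average along the fibers of $g_j$. So $R_T$ is represented by a series in which every product contains a factor whose type is not $\le T$.

In $\prod_{T<S}R_T$, every product therefore has join $S$. In the $N$th power $Q_1$ of this operator, every product is full. By Lemma 2.1, $Q_1$ is a limit in mass of kernel operators of type $S$.

Since $LK=0$, the operators of the form $I-KA-ML$ are closed under composition. With $Q=Q_1^3$ we obtain

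$$I=KA+ML+Q\quad\text{on }\mathcal X_S^\infty(G). \tag{5.1}$$

Moreover, $Q$ is a limit in mass of kernel operators whose rank on the $S$-leaves is bounded. Indeed, approximate $Q_1$ by an operator with a bounded kernel, and truncate the singular value expansion of the middle factor on $L^2$ of each leaf. The outer factors convert the $L^2$ error into a uniform error in the kernel.

This step applies equally on every small $S$-cut. We repeat it whenever $G$ is changed.

*Step 2. Solutions on small cuts.* Let $\nu(Y,U)$ be the dimension of the space of bounded solutions in $\mathcal X_S(U\cap Y)$, modulo the range of $K$.

Restrict (5.1) to $U$ as in Lemma 4.2. On $\ker L$ we get $KA'=I-Q'$, where $Q'$ is within $\frac12$ in norm of an operator of rank at most $d_0$, and $d_0$ does not depend on $Y$ or $U$. By homotopy, $I-Q'$ is Fredholm of index zero on $\ker L$. Its nullity is at most $d_0$, so $\nu\le d_0$.

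By Lemma 4.3, restriction to a smaller cut is injective on these quotient spaces. Hence Lemma 3.3 applies. After passing to a cut, every bounded solution on a small $S$-cut of $G\cap Y$ extends to $G\cap Y$.

*Step 3. An estimate uniform in the cut.* Fix $Y$. Let $[v]_U$ be the distance in $L^\infty(U)$ from $v$ to the space $\mathcal K$ of solutions in $\mathcal X_S^\infty(G\cap Y)$. We claim that there is $c(Y)<\infty$ such that

$$[v]_U\le c(Y)\|Lv\|_U \tag{5.2}$$

for all small $S$-cuts $U$ in $Y$ and all $v\in\mathcal X_S^\infty(U)$. We shall use the following consequence of Lemma 4.3: for nonempty small cuts $U'\subset U$,

$$[v]_U\le C([v]_{U'}+\|Lv\|_U). \tag{5.3}$$

Fix $\theta$ so small that the unions and triple intersections occurring below are small cuts. If (5.2) fails, there are $(S,\theta)$-cuts $U_k=G\cap O_k$ and functions $v^k$ on them with $[v^k]_{U_k}=1$, $\|v^k\|_{U_k}\le2$ and $\|Lv^k\|_{U_k}\to0$.

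Suppose that $[v^k-v^l]_{U_k\cap U_l}\le r$ for all $k,l$ in an infinite set. Fix a large $k_0$ in that set. On $U_l\cap U_{k_0}$, choose $u^l\equiv v^l-v^{k_0}$ modulo $\mathcal K$, of norm at most $2r$. Apply (5.1) to the zero extensions of the $u^l$.

Since $Q$ is compact, along a subsequence the functions $Qu^l$ are as close to one another as we wish. By (4.1), $[v^l-v^{l'}]$ is then an arbitrarily small multiple of $r$ on $U_l\cap U_{l'}\cap U_{k_0}$, provided $\theta$ was chosen small. By (5.3) it is at most $r/2$ on $U_l\cap U_{l'}$.

A diagonal argument now gives a subsequence with

$$\|Lv^k\|_{U_k}\le\delta_k,\qquad[v^k-v^{k+1}]_{U_k\cap U_{k+1}}\le\delta_k,$$

where $\delta_k$ decreases as fast as we please.

Fix $p$. By downward induction on $j$, we construct $w_j$ on $U_j\cup\dots\cup U_p$ such that $\|Lw_j\|$ and $[w_j-v^j]_{U_j}$ are at most $C_1\delta_j$. Start with $w_p=v^p$.

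Given $w_{j+1}$, inequality (5.3) provides $\kappa\in\mathcal K$ such that $w_{j+1}$ and $v^j+\kappa$ differ by at most $C\delta_j$ on their common domain. The constant $C$ is independent of $C_1$ once $C_1\delta_{j+1}\le\delta_j$. Define each component of $w_j$ by $w_{j+1}$ on the fibers that meet its domain, and by $v^j+\kappa$ on the others. By thickness, a fiber that meets both domains meets their intersection. The required bounds follow.

Subtract an element of $\mathcal K$ from $w_k$, so that it is within $C\delta_k$ of $v^k$ on $U_k$. By Lemma 4.3 we may also assume that $w_k$ is bounded independently of $p$. Let $p\to\infty$ and take a weak-$*$ limit. We obtain $w$ on $\bigcup_{l\ge k}U_l$, with $\|Lw\|$ and $\|w-v^k\|_{U_k}$ at most $C\delta_k$.

The set $U_\infty=G\cap\limsup O_l$ is a nonempty $(S,\theta)$-cut, independent of $k$. On it $L$ has closed range by Step 1, and its bounded solutions extend by Step 2. Hence $[w]_{U_\infty}\le C'\delta_k$, with $C'$ independent of $k$. Applying (5.3) to $U_k\cap U_\infty\subset U_k$ gives $[v^k]_{U_k}\to0$. This contradiction proves (5.2).

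We now pass to a cut on which $c(Y)$ is bounded. Since (5.2) holds for all small cuts, it remains valid, with a uniform constant.

*Step 4. Removal of $Q$.* Write $Q=Q_0+R_0$, where $Q_0$ has a bounded kernel and bounded rank on the leaves, and $R_0$ has mass at most $\frac18$. On each leaf, the finite determinant $\det(I-(z-R_0)^{-1}Q_0)$ is holomorphic and uniformly bounded for $|z|>\frac14$, and equals $1$ at infinity.

By Montel's theorem there is a finite set of radii in $(\frac13,\frac12)$ such that, on each leaf, the determinant is bounded below by a fixed constant on one of the corresponding circles. By Cramer's rule $(z-Q)^{-1}$ has bounded mass there. Integrating over that circle, define

$$Z=\frac1{2\pi i}\oint\frac{(z-Q)^{-1}}{1-z}\,dz,\qquad P=I-Z(I-Q)=-\frac1{2\pi i}\oint\frac{(z-Q)^{-1}Q}{z}\,dz.$$

Both operators belong to $\mathcal A_S$, commute with $Q$, and preserve $\mathcal X_S^\infty(G)$ and its subspace $\ker L$. The operator $P$ is a projection. The factor $Q$ in its last expression gives

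$$\|P\varphi\|_\infty\le\varepsilon\|\varphi\|_\infty+C_\varepsilon\|\varphi\|_{L^2(Y)}\qquad(\varepsilon>0). \tag{5.4}$$

So on $V=P\mathcal X_S^\infty(G\cap Y)$ the $L^2$ and $L^\infty$ norms are uniformly equivalent, and $\dim V$ is bounded.

We claim that $\operatorname{dist}(v,V\cap\ker L)\le C\|Lv\|_{L^2(Y)}$ for $v\in V$. Suppose that the distance is $1$, that $\|v\|_\infty\le2$, and that $\|Lv\|_2=\sigma$ is small. By Lemma 3.2 there is a small cut $U$, omitting measure $O(\sigma)$, on which $|Lv|\le\sigma^{1/2}$.

By (5.2), some solution $\kappa$ on $G\cap Y$ is within $C\sigma^{1/2}$ of $v$ on $U$. By Lemma 4.3 we may take $\kappa$ uniformly bounded. Then (5.4) shows that $v-P\kappa=P(v-\kappa)$ is small, a contradiction.

The least squares inverse of $L|_V$ is therefore a kernel operator $M_1$ of type $S$, and $v-M_1Lv\in\ker L$ for $v\in V$. By (5.1),

$$v-Pv-ZMLv=ZKAv\in\ker L.$$

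Consequently $v-\widehat MLv\in\ker L$, where $\widehat M=ZM+M_1(I-LZM)$. Finally, for $w\in\ker L$ we have $w=KAZw+Pw$, with $Pw\in V\cap\ker L$. Adjoin an orthonormal basis of $V\cap\ker L$, chosen on each leaf and padded with zeros, as generators of type $S$. This gives the inversion formula. □

# Part 3. Nonlinear theory

## 6. Formal families

Put $F=(f_i\circ g_i)_i$. We may assume that its graph over $G$ lies in a compact subset of the domain of $\Phi$. Let $L$ be the linearization of $\Phi$ along $F$.

We shall enlarge the system several times. A *prolongation* has more unknowns and more equations, contains the old ones, and has a bounded solution that extends $F$. We allow its equations to depend on a measurable parameter $p(\omega)$ taking finitely many values. After each prolongation we again write $\Phi,F,L$.

Consider finitely many variables $\psi_a$, each with a type. The type $\operatorname{ty}(\mu)$ of a monomial is the meet of the types of its variables, and $\operatorname{ty}(1)=\top$.

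*Definition* 6.1. A *formal family* is a formal power series $H=F+\sum_{\mu\ne1}H_\mu\,\mu$ that solves the equation, with $H_\mu\in\mathcal X_{\operatorname{ty}(\mu)}(G)$. It is *complete at $T$* if, on every small $T$-cut $U$ of almost every $T$-leaf, each solution of $Lv=0$ in $\mathcal X_T(U)$ has the form

$$v=\sum_{\operatorname{ty}(\psi_a)\le T}t_a\,\partial_aH(0),$$

with $t_a$ invariant for the type of $\psi_a$.

The coefficients $H_\mu$ and $t_a$ need not be bounded.

PROPOSITION 6.2. *After finitely many cuts and prolongations, there is a formal family that is complete at every type.*

We again follow a linear order refining the lattice order, starting with $H=F$. Suppose that $H$ involves only variables of types preceding $S$, and is complete at those types. None of these types is $\ge S$. Hence

$$S\wedge\operatorname{ty}(\mu)<S\quad\text{whenever }\mu\text{ contains some }\psi_a. \tag{6.1}$$

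6.1. *Extensions.* A *symmetry* is a collection $\Gamma=(\Gamma_i)$ of linear maps of the $Z_i$, with $S$-invariant measurable entries and with $\Gamma_i=0$ unless $i\le S$. We require that, for almost every $\omega$, the vector field $z\mapsto\Gamma z$ preserve the ideal generated by the components of $\Phi$ in the ring of formal power series at $F(\omega)$. Thus the formal flow of $\Gamma$ takes solutions to solutions.

During the construction we keep finitely many symmetries $\Gamma_b$. On each $S$-leaf $Y$ we also keep solutions $e_1,\dots,e_d\in\mathcal X_S$ of the linearized equation, where $d=d(Y)$ is bounded. They have the property that on small $S$-cuts every solution in $\mathcal X_S$ has the form

$$\sum_{\operatorname{ty}(\psi_a)<S}t_a\,\partial_aH(0)+\sum_bc_b\,\Gamma_bF+\sum_{j\le d}\xi_je_j, \tag{6.2}$$

with $c_b$ and $\xi_j$ constant on $Y$. At the start this holds, with no symmetries, by Proposition 5.1, Corollary 4.4(a) and completeness at the lower types.

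Introduce variables $\tau_1,\dots,\tau_d$ of type $S$. Let $\mathfrak m$ be the ideal generated by all the variables, and $\mathfrak t$ the ideal generated by the $\tau_j$.

An *extension of order $(\nu,m)$* on $U$ is a series in $(\psi,\tau)$ with the following properties:

- it solves the equation on $U$ modulo $\mathfrak m^{\nu+1}+\mathfrak t^{m+1}$, and is itself considered modulo this ideal;
- the coefficient of each monomial $\mu$ belongs to $\mathcal X_{\operatorname{ty}(\mu)}(U)$;
- it reduces to $H$ at $\tau=0$, and the coefficient of $\tau_j$ is $e_j$.

We allow $\nu$ and $m$ to be infinite.

LEMMA 6.3. *Fix a leaf $Y$, a small $\theta$, and $m\le\infty$. Suppose that for every finite $\nu$, some nonempty $(S,\theta)$-cut in $Y$ carries an extension of order $(\nu,\min(\nu,m))$. Then some nonempty $(S,\theta)$-cut in $Y$ carries an extension of order $(\infty,m)$.*

*Proof.* First compare two extensions of the same finite order on a small cut. At a monomial $\mu$ of least degree where they differ, the difference of the coefficients is a solution in $\mathcal X_{\operatorname{ty}(\mu)}$.

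If $\mu$ contains some $\psi_a$, then by (6.1) and completeness we can remove the difference by substitutions $\psi_a\mapsto\psi_a+t_a\mu$. Otherwise $\mu$ is a monomial in $\tau$ of degree at least two. By (6.2) we can then remove it by these substitutions, the substitutions $\tau_j\mapsto\tau_j+\xi_j\mu$, and the maps $\exp(c_b\mu\Gamma_b)$.

These operations take extensions of any order to extensions of the same order. Their coefficients can be continued by zero to the whole leaf. So after finitely many of them the two extensions agree.

Extensions on two $(S,\theta)$-cuts can therefore be made to agree on the intersection. They then define an extension on the union, because a fiber that meets both cuts meets their intersection. The same applies to countable unions.

Hence there is a largest $(S,\theta)$-good set $O_\nu\subset Y$ such that $G\cap O_\nu$ carries an extension of order $(\nu,\min(\nu,m))$. These sets decrease, and each omits measure at most $\theta$. On $G\cap\bigcap O_\nu$ there are extensions of all these orders. By the first part of the proof they can be chosen compatibly. □

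Call $Y$ *finished* if $G\cap Y$ carries an extension of order $(\infty,\infty)$. This is automatic when $d(Y)=0$.

Suppose that all leaves are finished, with extension $\widehat H$. Introduce further variables $\sigma_b$ of type $S$. Then $\exp(\sum\sigma_b\Gamma_b)\widehat H(\psi,\tau)$ is a formal family. It is complete at $S$ by (6.2), and it is still complete at the earlier types. So Proposition 6.2 follows from finitely many applications of the next lemma.

6.2. *Deflation.*

LEMMA 6.4. *After cuts and one prolongation, the situation of §6.1 is restored in such a way that finished leaves remain finished, and $d(Y)$ has decreased on every other leaf.*

*Proof.* We first make the obstruction uniform. Apply Lemma 3.3 to the function that equals $1$ if $U\cap Y$ carries an extension of order $(\infty,\infty)$, and $0$ otherwise. Afterwards no small cut of an unfinished leaf carries one.

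By Lemma 6.3, for each unfinished leaf there is a finite $\nu$ such that no small cut carries an extension of order $(\nu,\nu)$. Pass to a cut on which this $\nu$ is bounded.

On unfinished leaves, the least $m$ for which $U\cap Y$ carries no extension of order $(\infty,m)$ is now bounded. Apply Lemma 3.3 to it, then Lemma 6.3, and pass to a cut once more. We obtain a bounded function $m=m(Y)\ge1$ and a single finite $\nu\ge m$ such that, on every unfinished leaf:

(A) $G\cap Y$ carries an extension $H^+$ of order $(\infty,m-1)$;

(B) no nonempty small cut carries an extension of order $(\nu,m)$.

We take $H^+$ to be a polynomial in $\tau$ of degree less than $m$. On finished leaves put $m=1$ and $H^+=H$.

*The prolongation.* Let

$$\mathfrak A=\mathbb R[\psi,\tau]/(\mathfrak m^{\nu+1}+\mathfrak t^m),$$

and let $\mathfrak A_i$ be spanned by the monomials $\mu$ with $i\le\operatorname{ty}(\mu)$. The new unknowns take values in $Z_i\otimes\mathfrak A_i$. The new equation is $\Phi=0$ in $\mathfrak A$, and the new solution is the image of $H^+$, which is bounded after a further cut.

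The algebra depends on the leaf only through $(d,m)$, and $\mathfrak A_i$ depends on the leaf only when $i\le S$. We include $(d,m)$ in the parameter $p$, and add equations that set the unused coordinates equal to zero.

For each monomial $\mu$ of $\mathfrak A$ with $\operatorname{ty}(\mu)\ge\operatorname{ty}(\psi_a)$, introduce a variable $\psi_{a,\mu}$ of the same type as $\psi_a$. The new formal family is

$$H^+\Big(\big(\psi_a+\textstyle\sum_\mu\psi_{a,\mu}\mu\big)_a,\ \tau\Big),$$

regarded as a series in the $\psi_{a,\mu}$ with values in $\mathfrak A$. Its first derivatives are the elements $\mu\,\partial_aH^+$.

The new symmetries are the maps $\tau^\beta\Gamma_b$, and the derivations $\tau^\beta\partial/\partial\tau_j$ of $\mathfrak A$ with $\beta\neq0$.

Order the monomials first by degree in $\tau$, and then by degree in $\psi$. Let $w\in\mathcal X_T$ solve the new linearized equation, and let $w_\mu$ be its first nonzero coefficient. Then $w_\mu$ is an old solution in $\mathcal X_{T\wedge\operatorname{ty}(\mu)}$.

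If $T$ precedes $S$, we can remove $w_\mu$ by subtracting a combination of the $\mu\,\partial_aH^+$. This changes only the coefficients of multiples of $\mu$. Repeating the step shows that the new family is complete at $T$.

If $T=S$ and $\mu\ne1$, then by (6.1) and (6.2) we can remove $w_\mu$ in the same way, using also the new symmetries. We call this operation *reduction*.

It remains to deal with constant coefficients. Let $\Xi(Y,U)$ be the space of $\xi\in\mathbb R^d$ for which $\sum\xi_je_j$ is the constant coefficient of a new solution in $\mathcal X_S(U\cap Y)$. By Lemma 3.3 we may assume that it does not depend on the small cut $U$. As new $e_j$, take solutions corresponding to a basis of $\Xi$. By (6.2) and reduction, (6.2) holds for the new system.

On a finished leaf, with extension $\widehat H$, take the new $e_j$ to be $\partial_{\tau_j}\widehat H(\psi,0)$. Making the above substitution for $\psi$ in $\widehat H$ shows that the leaf is still finished.

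*The dimension drops.* Suppose that $\Xi=\mathbb R^d$ on an unfinished leaf. Let $w_j$ be a new solution with constant coefficient $e_j$. If $m=1$, then $H+\sum\tau_jw_j$ contradicts (B).

If $m\ge2$, write $\Phi(H^+)\equiv\kappa$ modulo $\mathfrak t^{m+1}$, where $\kappa$ is homogeneous of degree $m$ in $\tau$. Differentiating, we find that $y_j=w_j-\partial_{\tau_j}H^+$ satisfies

$$D\Phi(H^+)y_j=-\partial_{\tau_j}\kappa\quad\text{in }\mathfrak A.$$

The constant coefficient of $y_j$ is zero, and the right side has degree $m-1$ in $\tau$. So reduction removes all the terms of $y_j$ whose degree in $\tau$ is less than $m-1$. By Euler's identity,

$$H^++\frac1m\sum_j\tau_jy_j$$

is then an extension of order $(\nu,m)$. This again contradicts (B). Hence $\dim\Xi<d$. □

## 7. The manifold of solutions

Fix the system and the family $H$ given by Proposition 6.2. Apply Proposition 5.1 to its linearization, and let $e_a$ be the resulting generators. For each of them introduce a variable $\zeta_a$ of the same type.

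For a small $\top$-cut $U$, let $\mathbf X(U)$ be the Banach space of series

$$v=\sum_\alpha v_\alpha\zeta^\alpha,\qquad v_\alpha\in\mathcal X^\infty_{\operatorname{ty}(\zeta^\alpha)}(U),\qquad\|v\|=\sum_\alpha\|v_\alpha\|_U.$$

Near the constant series $F$, the map $\Phi$ is analytic from $\mathbf X(U)$ to the space of absolutely summable series with coefficients in $L^\infty(U)$. Its derivative at $F$ is $L$, acting on each coefficient.

Let $\mathbf M$ act on the coefficient of $\zeta^\alpha$ by the operator $M$ in the inversion formula of type $\operatorname{ty}(\zeta^\alpha)$ on $U$. Then $L\mathbf ML=L$, and $\mathbf ML$ is a projection with kernel $\ker L$.

PROPOSITION 7.1. *There is an analytic map $n$, defined near $0$ in $\ker L\subset\mathbf X(U)$, with $n(w)=O(\|w\|^2)$ and $\Phi(F+w+n(w))=0$.*

*Proof.* By the implicit function theorem we can solve $\mathbf ML\mathbf M\,\Phi(F+w+n)=0$ for $n=n(w)$ in the range of $\mathbf ML$. Fix $w$, and put $F(s)=F+sw+n(sw)$. Suppose that

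$$\Phi(F(s))=s^mc+O(s^{m+1}).$$

Then $L\mathbf Mc=0$. We must show that $c=0$.

There is a formal substitution $\psi(s,\zeta)$, vanishing at $s=0$, with $F(s)\equiv H(\psi(s,\zeta))$ modulo $s^m$. Indeed, suppose that the two sides agree modulo $s^j$, where $j<m$. The discrepancy in the coefficient of $s^j\zeta^\alpha$ is a solution in $\mathcal X_{\operatorname{ty}(\zeta^\alpha)}(U)$. By completeness, it is removed by adding terms $t_as^j\zeta^\alpha$ to those $\psi_a$ whose types are $\le\operatorname{ty}(\zeta^\alpha)$.

The series $H(\psi(s,\zeta))$ solves the equation to all orders. Comparing the coefficients of $s^m$ shows that $c_\alpha\in L\mathcal X_{\operatorname{ty}(\zeta^\alpha)}(U)$ for every $\alpha$. By Corollary 4.4(b), $c_\alpha$ has a bounded preimage in that space. Hence $c=L\mathbf Mc=0$. □

Let $\mathcal N$ be this manifold of solutions. Since $Dn(0)=0$,

$$\operatorname{dist}(F'+w,\mathcal N)=o(1)\|w\|\qquad(F'\in\mathcal N,\ w\in\ker L) \tag{7.1}$$

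as $F'\to F$ and $w\to0$.

## 8. Smoothing

Fix $k$, and put $\ell=2k+3$. For $0<\delta\le1$ and functions of class $C^{\ell-1,1}$, set

$$|\varphi|_\delta=\max_{1\le l\le\ell}\delta^l\|\nabla^l\varphi\|_\infty,\qquad\|\varphi\|_\delta=\|\varphi\|_\infty+|\varphi|_\delta.$$

For series in $\zeta$ we add these quantities over the coefficients.

Consider the maps that send $\omega$, or $g_T(\omega)$, to the point with coordinates $(g_T(\omega),s)$. We choose the constant $\Lambda$ of §4 so large that composition with any of them multiplies $\|\cdot\|_\delta$ by at most $\Lambda$.

We use the following theorem of Fefferman [6]. *There are $k^\#$ and $C$, depending only on $\ell$ and the dimension, with this property. Let $\varphi$ be a function on an arbitrary subset of Euclidean space, and let $\sigma\ge0$. Suppose that on each set of at most $k^\#$ points, $\varphi$ is within $\sigma$ of a function of $C^{\ell-1,1}$ norm at most $1$. Then on the whole set, $\varphi$ is within $C\sigma$ of a function of $C^{\ell-1,1}$ norm at most $C$.* By rescaling, the theorem holds for $\|\cdot\|_\delta$, with constants independent of $\delta$.

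In the next lemma, $M_S$ is the operator in the inversion formula of type $S$ on $G$.

LEMMA 8.1. *There is $C_0$ such that for every $\rho>0$ there are arbitrarily small $\top$-cuts $U$, and $\delta_0>0$, with the following properties.*

(a) *The functions $F$, $e_a$ and $p$ are continuous on a compact subset of $G$ that contains $U$.*

(b) *Let $\delta\le\delta_0$, and let $r$ be supported within $\delta$ of $U$. Then for every $S$ there is $y=(y_i\circ g_i)_i\in\mathcal X_S$ with*

$$\|y_i\|_\delta\le C_0\|r\|_\delta,\qquad\|y-M_S(1_Ur)\|_U\le\rho\|r\|_U.$$

*Proof.* We may assume that in the $i$th component of $M_S$, every product begins with the average along the fibers of $g_i$. That component is then a function of $x=g_i(\omega)$. Discard a tail of the series of mass much less than $\rho$. Finitely many bounded kernels remain.

Write each kernel as $\kappa(\omega,s)$ in the leaf coordinate $s$, or as $\kappa(x,s)$ for the first factor. By truncation and mollification, approximate it in $L^1$ by a smooth kernel $\tilde\kappa$, compactly supported where the points involved lie in $\Omega$. This increases neither $\sup|\kappa|$ nor $\|\kappa\|$.

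Choose a compact set $G_c\subset G$ as in (a), by Lusin's theorem. Let $B$ be the union of three sets:

- the points where $\int|\kappa-\tilde\kappa|\,ds>\varepsilon$ for one of the kernels;
- the set $G\setminus G_c$;
- the points outside $G_c$ within $\delta_0$ of $G_c$.

For any given $\varepsilon$ and $\theta$, we can make $|B|$ so small that Lemma 3.2 gives a $(\top,\theta)$-good set $O=\Omega\setminus B^*$. Put $U=G\cap O$. On $O$ we have $r=1_Ur$.

A product of $q$ kernels is an integral over $s=(s_1,\dots,s_q)$, and each $s$ determines a chain starting from $x$. Take at most $k^\#$ points $x_j\in g_i(U)$. The set $\Sigma$ of those $s$ for which the chain from some $x_j$ enters $\Omega\setminus O$ has measure $O(\theta)$. Replace the kernels by the $\tilde\kappa$, integrate only over $s\notin\Sigma$, and sum over the products.

Since $\Sigma$ does not depend on $x$, we may differentiate the resulting function of $x$ under the integral. The terms in which no derivative falls on a kernel are controlled by the mass of $M_S$, because of the choice of $\Lambda$. The other terms gain a factor $\delta$, and are negligible once $\delta_0$ is small. So this function has norm at most $C\|r\|_\delta$, with $C$ independent of $\rho$.

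At each $x_j$, the chains that we kept stay in $O$. The value there is therefore within an arbitrarily small multiple of $\rho\|r\|_U$ of the $i$th component of $M_S(1_Ur)$, if $\varepsilon$ and $\theta$ are small. Fefferman's theorem completes the proof. □

*Proof of Theorem* 1.1. We choose a small $\rho$, then $U$ by Lemma 8.1, and then a small $\eta>0$. Constants in the iteration are independent of $\rho$.

By Lemma 8.1(a), there is a smooth $F_0\in\mathbf X(U)$ within $\eta^2$ of $F+\eta\sum e_a\zeta_a$. Here smooth means that each component is a $C^{\ell-1,1}$ function of the corresponding $g_i$, defined on all of $\mathbb R^{r_i}$. By Proposition 7.1, $F_0$ is within $\varepsilon_0=O(\eta^2)$ of $\mathcal N$. Fix a small constant $c_0$, and decrease $\delta_0$ until $|F_0|_{\delta_0}\le c_0$.

We construct smooth $F_j$, and $F_j^*\in\mathcal N$, with

$$\|F_j-F_j^*\|\le\varepsilon_j=(C_1\rho)^j\varepsilon_0,\qquad|F_j|_{\delta_j}\le c_0,\qquad\delta_j=C_2^{-j}\delta_0. \tag{8.1}$$

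On the $\delta_j$-neighborhood of $U$, we continue $p$ as a locally constant function. There $F_j$ stays within $O(c_0)$ of nearby values of $F$, so that $\Phi(F_j)$ is defined. Let $\chi$ be a cutoff supported in this neighborhood, equal to $1$ on $U$, with $\|\chi\|_{\delta_j}\le C$. Put $r=\chi\Phi(F_j)$.

Expanding $\Phi$ about the constant coefficient of $F_j$ gives $\|r\|_{\delta_j}\le C$. With $u=F_j-F_j^*$, we have

$$r=Lu+O(\rho\varepsilon_j)\quad\text{on }U,$$

since $F_j$ and $F_j^*$ are $O(\eta)$-close to $F$.

Apply Lemma 8.1(b) to each coefficient $r_\alpha$, with $S=\operatorname{ty}(\zeta^\alpha)$. This gives a smooth series $y$ with $\|y\|_{\delta_j}\le C$. Next apply the inversion formulas on $G$ to the zero extensions of the $u_\alpha$. Together with (4.1), they give

$$u-y=w+O(\rho\varepsilon_j),\qquad w\in\ker L,\quad\|w\|\le C\varepsilon_j.$$

Put $F_{j+1}=F_j-y$. Then $F_{j+1}=F_j^*+w+O(\rho\varepsilon_j)$, and (7.1) provides $F_{j+1}^*$. Also $|F_{j+1}|_{\delta_j}\le c_0+C$. This gives (8.1) for $j+1$, with $C_1$ and $C_2$ independent of $\rho$.

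We take $\rho$ so small that $C_1\rho\le C_2^{-\ell-1}$. The $F_j$ then converge on $U$ to a solution

$$F^\sharp=F+\eta\sum e_a\zeta_a+\mathcal E,\qquad\|\mathcal E\|=O(\eta^2).$$

Next we recover $F$ from $F^\sharp$. Let $I=KA+ML$ be the formula of type $\top$ on $U$. For a solution $w\in\mathcal X^\infty(U)$ whose norm is at most a small multiple of $\eta$, put $t=Aw/\eta$, so that $|t_a|\le\frac12$. Substituting $t$ for $\zeta$ gives a solution

$$F^\sharp(t)=F+w+\mathcal E(t)$$

of the nonlinear equation. For small $\eta$, the map $w\mapsto-KA\,\mathcal E(Aw/\eta)$ is a contraction of this ball. At its fixed point, $u=w+\mathcal E(t)$ satisfies $KAu=0$. Hence $u=MLu=O(\|u\|^2)$, and so $u=0$. Thus $F=F^\sharp(t)$ on $U$.

Finally we show that $F^\sharp$ is of class $C^k$ on a smaller set. By (8.1), the numbers

$$c_\alpha=\sup_j\Big(\delta_j^{-\ell}\|F^\sharp_\alpha-F_{j,\alpha}\|_U+\delta_j|F_{j,\alpha}|_{\delta_j}\Big)$$

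have a finite sum. On a ball of small radius $h$, choose $j$ with $\delta_j^2$ comparable to $h$, and replace $F_{j,\alpha}$ by its Taylor polynomial of degree $\ell-1$. On $g_i(U)$, this polynomial approximates the $i$th component of $F_\alpha^\sharp$ within

$$Cc_\alpha(\delta_j^\ell+h^\ell\delta_j^{-\ell-1})\le Cc_\alpha h^{k+1}.$$

Choose $U'\subset U$ of positive measure such that $g_i(U)$ has density at least $\frac12$ in all balls of radius below some fixed $h_0$ centered in $g_i(U')$. On such a ball, a polynomial of degree less than $\ell$ is bounded by a constant times its supremum on $g_i(U)$.

Comparing the polynomials for consecutive dyadic radii, and for nearby centers, gives a Whitney field of order $k$ on $g_i(U')$, as in [17]. By Whitney's theorem, the components of $F_\alpha^\sharp$ extend from these sets to $C^k$ functions of norm at most $C(c_\alpha+\|F_\alpha^\sharp\|_U)$.

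Sum the series, keep only the components belonging to the original unknowns, and discard a null set. This gives (a), (b) and (c) on $U'$. □

# Part 4. Applications

## 9. Analytic solutions

We use Riquier's theorem: *an analytic system of partial differential equations that is orthonomic and passive for an orderly Riquier ranking has a local analytic solution for all analytic initial data.* See [15], or [12, Theorem B.2].

*Proof of Theorem* 1.2. Let $\mathcal O$ be an open set that contains the graph of $F$ over a set of positive measure. Since there is a countable base of open sets, it suffices to find an analytic solution with graph in $\mathcal O$.

By a *$k$-solution* we mean a $C^k$ function $\varphi=(h_i\circ g_i)_i$, together with a set $U$ of positive measure over which $\varphi$ solves the equation and has graph in $\mathcal O$. Theorem 1.1 provides $k$-solutions for every $k$: fix a suitable rational value of $\zeta$.

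Order the derivatives of the components of $\varphi$ by an orderly Riquier ranking. Call a derivative *principal* for $(\varphi,U)$ if on $U$ it equals an analytic function of $\omega$ and of lower derivatives. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. So, up to order $k$, derivatives of principal derivatives are principal.

Consider the sets $I$ of derivatives, closed under differentiation, such that for every large $k$ some $k$-solution makes all the minimal elements of $I$ principal. The empty set is one of them. By Dickson's lemma there is a maximal one, $I$. Call the derivatives outside $I$ *parametric*.

Let $l\ge1$ bound the orders of the minimal elements of $I$ and of the integrability conditions among them. Take $k$ large, and a $k$-solution as above. By maximality, no parametric derivative of order at most $l$ is principal on any subset of $U$ of positive measure.

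It follows that $\omega$ and these parametric derivatives satisfy no nontrivial analytic relation $R=0$ on such a subset. For suppose that they do, and choose $R$ locally so that its highest variable $u$ is as low as possible. It cannot involve $\omega$ alone.

If all the $\partial_u^jR$ vanish almost everywhere on the subset, then so do the coefficients of $R$ as a power series in $u$. By minimality these are zero, so $R\equiv0$. Otherwise, on a subset of positive measure, $\partial_u^jR=0$ and $\partial_u^{j+1}R\ne0$ for some $j$. The implicit function theorem then makes $u$ principal.

Now work near a point in the support of the image of Lebesgue measure on $U$ under the $l$-jet of $\varphi$. The expressions for the minimal elements of $I$ yield an orthonomic system. Eliminate the principal derivatives from its integrability conditions, from the equation $\Phi=0$, and from the equations $D\varphi_i=0$ on $\ker Dg_i$.

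What remains are relations among $\omega$ and the parametric derivatives of order at most $l$. They hold on $U$, and hence identically. So the system is passive, and Riquier's theorem gives the required solution. □

## 10. Explicit equations

*Proof of Theorem* 1.3. Suppose that $1\le S_a$ and $S_a\ne\top$. By hypothesis no $i\ge2$ satisfies $i\le S_a$. Thus $H_2,\dots,H_n$ do not depend on $\zeta_a$, and by the equation neither does $H_1$ on $g_1(U)$. The remaining variables in $H_1$ have type $\top$, so the corresponding $t_a$ are constants. □

*Proof of Theorem* 1.4. Under these hypotheses, Járai [8], [9] proved that $f$ is continuous, and that if $f$ is locally Lipschitz then it is $C^\infty$.

Put $g_0(x,y)=x$. Where the rank condition holds, $\ker Dg_0+\ker Dg_i$ is the whole tangent space. By Theorem 1.3, any compact subset of $X$ therefore contains compact sets of nearly full measure on which $f$ is Lipschitz.

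Fix $x_0$, and a small ball of points $y$ at which the rank condition holds. Choose such a compact set that nearly fills neighborhoods of the corresponding values of the $g_i$. For any $x,x'$ near $x_0$, some $y$ puts all the points $g_i(x,y)$ and $g_i(x',y)$ in that set. The equation then gives $|f(x)-f(x')|\le C|x-x'|$. So $f$ is $C^\infty$.

It remains to show that $f$ is analytic on a dense open set. Indeed, for any $x_0$ we can then choose $y$ with every $g_i(x_0,y)$ in that set, and the equation shows that $f$ is analytic near $x_0$.

Work in any small ball where the rank condition holds, and put $\varphi_i=f\circ g_i$ for $0\le i\le n$. For each $l$, near the points of a dense open set, the $l$-jet of $\varphi$ lies in an analytic submanifold $W_l$ of jet space such that no open piece of the jet lies in a submanifold of smaller dimension.

An analytic function on a connected open part of $W_l$ that vanishes on such a piece is identically zero. Otherwise one of its derivatives would define a smaller submanifold containing a smaller piece.

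By Baire's theorem, choose a point that is good for every $l$. At this point, the germs of analytic functions of $\omega$ and of finitely many derivatives of $\varphi$ form an integral domain. Its field of fractions $\mathbb K$ is a differential field.

Let $\mathcal M$ be the direct limit of the spaces of $1$-forms on the $W_l$, with coefficients in $\mathbb K$, modulo the $d\omega_j$. The rule $\partial_j(a\,db)=(\partial_ja)\,db+a\,d(\partial_jb)$ makes $\mathcal M$ a module over $\mathbb K[\partial_1,\dots,\partial_N]$. Let $\mathcal M_i$ be the submodule generated by the components of $d\varphi_i$.

The vector fields tangent to the fibers of $g_i$ annihilate these generators. So the characteristic variety of $\mathcal M_i$ lies in the annihilator of $\ker Dg_i$. Differentiating the equation gives $\mathcal M_0\subset\mathcal M_1+\dots+\mathcal M_n$.

The characteristic variety of a subquotient of a direct sum lies in the union of those of the summands [3]. Since $\ker Dg_0+\ker Dg_i$ is the whole space, the characteristic variety of $\mathcal M_0$ is contained in $\{0\}$. Hence $\mathcal M_0$ has finite dimension over $\mathbb K$.

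For some $l$, therefore, the differentials of the derivatives of $\varphi_0$ of order $l+1$ lie in the span of those of order at most $l$. Apply the rank theorem at a nearby point of the jet where the relevant ranks are maximal. There the derivatives of order $l+1$ are analytic functions of $\omega$ and of the lower derivatives. Integrating this system along rays shows that $\varphi_0$, and hence $f$, is analytic near that point. □

## 11. Complements and remarks

(1) In Theorem 1.1, the analyticity of $\Phi$ cannot be replaced by smoothness. The graph of any continuous function is the zero set of a $C^\infty$ function. Nor can the decomposition into measurable pieces be avoided, as $f(x)(f(x)-1)=0$ shows.

(2) If the same function occurs several times in (0.1), Theorems 1.1 and 1.2 apply with its occurrences regarded as distinct unknowns. The smooth and analytic solutions they provide are solutions of that more general equation.

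(3) The family in Theorem 1.1 depends on $k$, and it solves the equation on $U$ rather than on an open set. We have not proved that it can be chosen analytic in $\omega$. Equations in which an unknown function occurs inside the argument of another are also outside the scope of this paper.

## References

[1] J. Aczél, The state of the second part of Hilbert's fifth problem, *Bull. Amer. Math. Soc.* **20** (1989), 153–163.

[2] T. Austin, Partial difference equations over compact Abelian groups, I: modules of solutions, arXiv:1305.7269.

[3] J.-E. Björk, *Rings of Differential Operators*, North-Holland, 1979.

[4] M. Christ, Hilbert transforms along curves, I: Nilpotent groups, *Ann. of Math.* **122** (1985), 575–596.

[5] M. Christ, A. Nagel, E. M. Stein and S. Wainger, Singular and maximal Radon transforms: Analysis and geometry, *Ann. of Math.* **150** (1999), 489–577.

[6] C. Fefferman, A sharp form of Whitney's extension theorem, *Ann. of Math.* **161** (2005), 509–577.

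[7] J. D. Hauenstein and C. W. Wampler, Isosingular sets and deflation, *Found. Comput. Math.* **13** (2013), 371–403.

[8] A. Járai, On regular solutions of functional equations, *Aequationes Math.* **30** (1986), 21–54.

[9] A. Járai, *Regularity Properties of Functional Equations in Several Variables*, Springer, 2005.

[10] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[11] M. Kuranishi, On the locally complete families of complex analytic structures, *Ann. of Math.* **75** (1962), 536–577.

[12] M. Lange-Hegermann, D. Robertz, W. M. Seiler and M. Seiß, Singularities of algebraic differential equations, arXiv:2002.11597.

[13] A. Leykin, J. Verschelde and A. Zhao, Newton's method with deflation for isolated singularities of polynomial systems, *Theoret. Comput. Sci.* **359** (2006), 111–122.

[14] L. Pirio, Abelian functional equations, planar web geometry and polylogarithms, arXiv:math/0212146.

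[15] C. Riquier, *Les systèmes d'équations aux dérivées partielles*, Gauthier-Villars, 1910.

[16] H. Świątak, The regularity of the locally integrable and continuous solutions of nonlinear functional equations, *Trans. Amer. Math. Soc.* **221** (1976).

[17] A. P. Calderón and A. Zygmund, Local properties of solutions of elliptic partial differential equations, *Studia Math.* **20** (1961), 171–225.
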